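\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}_\sigma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\begin{document}

\title{Robust Failure of the Large Deviation Principle for Gibbs States at Zero Temperature}
\author{Claude}
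\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite alphabet with at least two symbols and let $d\geq 2$. We construct a non-empty open set of H\"older potentials $f:A^{\Z^d}\to\R$, containing finite-range ones, such that $f$ has a unique maximizing measure and yet no family $(\mu_\beta)_\beta$ of equilibrium measures for $\beta f$ satisfies a Large Deviation Principle as $\beta\to\infty$. No other speed gives a non-degenerate principle. Thus the theorem of Baraviera, Lopes and Thieullen holds only in dimension one, even for generic potentials. We also show that in dimension one both the principle and the selection of a sub-action can fail when there are two ergodic maximizing measures.
\end{abstract}

\section{Introduction and main results}

The thermodynamic formalism of Bowen \cite{Bo} and Ruelle \cite{Ru} attaches equilibrium measures $\mu_\beta$ to a potential $f$ and an inverse temperature $\beta$. When $\beta\to\infty$ these accumulate on the maximizing measures of $f$, which are the ground states of the model and the subject of ergodic optimization \cite{BLL,Je}. If there is only one maximizing measure, then $\mu_\beta$ converges to it, and the next question is how fast. One expects an Arrhenius law: a local defect should have probability $e^{-\beta E+o(\beta)}$, where $E$ is its formation energy. The precise form of this law is a Large Deviation Principle (LDP) at zero temperature.

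In dimension one the expectation is correct. Baraviera, Lopes and Thieullen \cite{BLT} proved the LDP for every H\"older potential with a unique maximizing measure. Bissacot, Mengue and P\'erez \cite{BMP}, whose paper is our starting point, extended it to Walters potentials on countable Markov shifts with the BIP property. Later results cover Markov potentials on transitive countable shifts \cite{Va}, expanding maps \cite{LS} and Dini potentials \cite{JLS}. Uniqueness of the maximizing measure is generic \cite{Je}, so over a finite alphabet the LDP is generic too.

Two questions are left open by this work. The first concerns the lattice $\Z^d$ with $d\geq2$, the usual setting of statistical mechanics. An extension of the zero temperature LDP to higher dimension is suggested, for instance, by Jansen, K\"onig, Schmidt and Theil \cite{JKST}, who prove it for chains of atoms. It is known that $\mu_\beta$ may fail to converge for finite-range potentials when $d\geq 2$ \cite{CH,CS,BBDT}. But this requires several maximizing measures, so it is a non-generic phenomenon and says nothing under the hypothesis of \cite{BLT}. The second question is whether uniqueness is needed when $d=1$. It is tied to the problem of selection of a sub-action, that is, of the convergence of $\frac1\beta\log h_\beta$, where $h_\beta$ is the main eigenfunction of the Ruelle operator \cite{BLL,LM}. Mengue \cite{Me} showed that the LDP implies this convergence, and proved the LDP for a class of potentials with two ergodic maximizing measures.

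We answer both questions. The main theorem says that in every dimension $d\geq2$ the LDP fails on an open set of potentials, although the ground state is unique and is the same for the whole set. We write $\cH$ for the Banach space of H\"older potentials on $A^{\Z^d}$ with any fixed exponent.

\begin{theorem}\label{main}
Let $d\geq2$ and let $A$ be a finite alphabet with at least two symbols. There are an open set $\cU\subset\cH$ containing a finite-range potential, an invariant measure $\mu$, a finite union of cylinders $\cD$ and sequences $\beta'_n,\beta''_n\to\infty$ with the following properties. Let $f\in\cU$ and, for each $\beta>0$, let $\mu_\beta$ be any equilibrium measure of $\beta f$.
\begin{enumerate}
\item The measure $\mu$ is the unique maximizing measure of $f$, and $\mu_\beta\to\mu$.
\item There are $c,C>0$ such that, for all large $n$,
\[
\mu_{\beta'_n}(\cD)\geq(\beta'_n)^{-C}\qquad\text{and}\qquad\mu_{\beta''_n}(\cD)\leq e^{-c\beta''_n}.
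\]
In particular, $(\mu_\beta)_\beta$ does not satisfy a Large Deviation Principle.
\item If $(\mu_\beta)_\beta$ satisfies a Large Deviation Principle with some other speed $a(\beta)\to\infty$, then the deviation function takes only the values $0$ and $+\infty$.
\end{enumerate}
For a suitable alphabet, $\cU$ can be taken to contain a nearest-neighbour pair interaction.
\end{theorem}

Together with \cite{BLT}, this shows that a generic H\"older potential on $A^{\Z^d}$ satisfies the LDP if and only if $d=1$. The second question has a much shorter answer.

\begin{theorem}\label{onedim}
There is a Lipschitz potential on a one-sided topologically mixing Markov shift with four symbols, having exactly two ergodic maximizing measures, for which $(\mu_\beta)_\beta$ does not satisfy a Large Deviation Principle and $\frac1\beta\log h_\beta$ does not converge, however $h_\beta$ is normalized.
\end{theorem}

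In Theorem \ref{main}, $\cD$ is the event that the matching rules of a set of Wang tiles are violated near the origin. The tiles assemble into supertiles of all levels. At a very sparse set of levels we allow additional supertiles, which fill large regions with positive entropy but cannot fill the space. At the corresponding temperatures this entropy pays for a polynomial density of defects. For the temperatures that come next, a multiscale count shows that defects are exponentially rare. The effect survives perturbation because the hierarchy is \emph{balanced}: all supertiles of a given level contain each small pattern equally often, so a perturbation cannot tell them apart.

Several ideas come from earlier work. The hierarchy uses the fixed-point method with variable zoom of Durand, Romashchenko and Shen \cite{DRS}. Letting patterns that are only locally admissible dominate a range of temperatures is an idea of Chazottes and Hochman \cite{CH}. Proposition \ref{stability} is a form of Mi\k{e}kisz's strict boundary condition \cite{Mi97,Mi26}. We have to build it into the tiles, since standard hierarchical examples such as Robinson's are unstable \cite{GQS}; the device we use is in the spirit of dual-rail logic in circuit design. The example in Theorem \ref{onedim} makes two wells win alternately, as in the work of Coronel and Rivera-Letelier \cite{CRL}.

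Section 2 contains the definitions. Section 3 constructs the tiles. In Section 4 we identify the maximizing measure and bound the entropy of measures with few defects. Theorem \ref{main} is proved in Section 5. Section 6 contains the proof of Theorem \ref{onedim} and a sufficient condition for the LDP in any dimension.

\section{Thermodynamic formalism and tilings on $\Z^d$}

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. Two sites are \emph{adjacent} if they differ by some $\pm e_i$. Distances and closed balls $B(z,r)$ refer to the supremum norm, and $\Lambda_n=\{0,\dots,n-1\}^d$. On $\Omega=A^{\Z^d}$ the shifts act by $(\sigma^zx)_w=x_{z+w}$. A \emph{cylinder} is a set obtained by prescribing finitely many coordinates, and $[x]_n$ is the cylinder of configurations that agree with $x$ on $B(0,n)$. We write $\cM$ for the set of invariant probability measures, $h(\nu)$ for the entropy per site and $\nu(f)=\int f\,d\nu$.

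Fix $\theta\in(0,1)$ and put $\Var_nf=\sup\{|f(x)-f(y)|:y\in[x]_n\}$. The space $\cH$ consists of the functions with
\[
\|f\|:=\|f\|_\infty+\sup_{n\geq0}\theta^{-n}\Var_nf<\infty.
\]
A potential has \emph{finite range} if it depends on finitely many coordinates. The pressure and the maximal average are
\[
P(f)=\max_{\nu\in\cM}\{h(\nu)+\nu(f)\},\qquad m(f)=\max_{\nu\in\cM}\nu(f).
\]
The measures attaining them are the \emph{equilibrium} and the \emph{maximizing} measures. Given equilibrium measures $\mu_\beta$ of $\beta f$, set
\[
\Psi(\beta)=P(\beta f)-\beta m(f)=\max_{\nu\in\cM}\{h(\nu)-\beta(m(f)-\nu(f))\},\qquad\cE_\beta=m(f)-\mu_\beta(f).
\]
The function $\Psi$ is non-negative and non-increasing. In particular $\beta\cE_\beta\leq\log|A|$, so the accumulation points of $\mu_\beta$ are maximizing. Testing the maximum with $\mu_\beta$ gives
\begin{equation}\label{tangent}
\Psi(\alpha)\geq\Psi(\beta)-(\alpha-\beta)\cE_\beta\qquad(\alpha,\beta>0).
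\end{equation}

\begin{definition}
The family $(\mu_\beta)_\beta$ satisfies a Large Deviation Principle with speed $a(\beta)$ if there is a lower semi-continuous $I:\Omega\to[0,\infty]$, the deviation function, such that
\[
\lim_{\beta\to\infty}\frac1{a(\beta)}\log\mu_\beta(\cC)=-\inf_{\cC}I
\]
for every cylinder $\cC$. When no speed is mentioned, $a(\beta)=\beta$.
\end{definition}

The same limit then holds for finite unions of cylinders.

Write $x\sim y$ if $x$ and $y$ differ at finitely many sites, and in that case put $\Theta(x,y)=\sum_z\big(f(\sigma^zy)-f(\sigma^zx)\big)$. By the Lanford--Ruelle theorem (see \cite{Ru} or \cite[Chapter 5]{Ke}), $\mu_\beta$ is a Gibbs state for every $f\in\cH$: given the configuration outside a finite set, the conditional probabilities of two completions $y$ and $x$ are in the ratio $e^{\beta\Theta(x,y)}$. Hence for every cylinder $\cC$ there is $c_\cC$ with
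\begin{equation}\label{finiteenergy}
\mu_\beta(\cC)\geq e^{-c_\cC\beta}\qquad(\beta\geq1),
\end{equation}
and, for $x\sim y$,
\begin{equation}\label{ratio}
\lim_{n\to\infty}\ \sup_{\beta>0}\Big|\frac1\beta\log\frac{\mu_\beta([y]_n)}{\mu_\beta([x]_n)}-\Theta(x,y)\Big|=0.
\end{equation}

We picture each site as a unit cube, with a lower and an upper face in each direction. A \emph{tile} is a $2d$-tuple of colours $t=(t_i^-,t_i^+)_{1\leq i\leq d}$. The tiles $t,t'$ \emph{match in direction $i$} if $t_i^+=(t')_i^-$. Given a finite set of tiles $T$, a \emph{$T$-patch} on $\Delta\subset\Z^d$ is a map $x:\Delta\to T$ such that $x_z$ and $x_{z+e_i}$ match in direction $i$ whenever both are defined.

\begin{definition}
Let $s$ be an injective map from a tile set $T$ to patterns on $\Lambda_L$ over some alphabet, and let $x$ be a configuration over that alphabet. A site $w$ is an \emph{anchor}, with tile $t$ and cube $w+\Lambda_L$, if $x$ shows the pattern $s(t)$ on this cube. A site is \emph{regular} for $s$ if it lies in the cube of exactly one anchor $w$, and the $2d$ sites $w\pm Le_i$ are anchors whose tiles match that of $w$ on the corresponding faces.
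\end{definition}

\begin{lemma}\label{grid}
Suppose that all sites of a ball are regular. Then the cubes of anchors that meet the ball are exactly the cubes of one grid $\{w+Lu+\Lambda_L:u\in\Z^d\}$ that meet the ball, and their tiles form a $T$-patch.
\end{lemma}

\begin{proof}
Take the grid of the anchor whose cube contains the centre. If a cube of this grid meets the ball and belongs to an anchor, then its $2d$ neighbours belong to anchors with matching tiles. The grid cubes meeting the ball form a connected family, so they all belong to anchors. They cover the ball, so by uniqueness there are no others.
\end{proof}

\section{A hierarchy of balanced tile sets}

From now until Section 6, $d\geq2$ and $b=d+2$. The letters $C$ and $c$ denote positive constants that may change from line to line and never depend on the level $k$. Let $\cK$ be the orbit of $1$ under $k\mapsto2^{2^k}$. Its elements are the \emph{exceptional levels}.

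Given an integer $N_k$, we define a set $E_k$ of \emph{extra tiles}. It is empty if $k\notin\cK$. If $k\in\cK$, it has one tile $e(a,\omega,\omega')$ for each $0\leq a<N_k$ and $\omega,\omega'\in\{0,1\}$. The lower and upper colours of this tile are $a$ and $a+1$ in direction $1$, $\omega$ and $\omega'$ in direction $2$, and $0$ in the other directions. The counter $a$ is \emph{not} reduced modulo $N_k$, so at most $N_k$ extra tiles can follow each other in direction $1$. All these colours are tagged so that no other tile uses them.

For $\Delta\subset\Lambda_N$, let $\partial\Delta$ be the set of sites of $\Delta$ adjacent to a site of $\Lambda_N\setminus\Delta$.

\begin{proposition}\label{tower}
There are integers $k_0,K_0,r$ and, for each $k\geq k_0$, with $N_k=K_02^{b^k}$, a non-empty tile set $T_k=G_k\sqcup E_k$ with $|T_k|\leq N_k^C$ and subsets $G_k(z)\subset G_k$, $z\in(\Z/N_k\Z)^d$, with the following properties. Call a patch $x$ \emph{standard} if $x_z\in G_k(z)$ at every site of its domain.
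\begin{enumerate}
\item[(P1)] There is a bijection $s_k$ from $T_{k+1}$ onto the standard patches on $\Lambda_{N_k}$. The patches $s_k(t)$ and $s_k(t')$ match side by side in direction $i$ if and only if $t$ and $t'$ do.
\item[(P2)] If $x$ is a $G_k$-patch defined on $B(z,r)$, there is a unique \emph{phase} $\pi(z)\in(\Z/N_k\Z)^d$ such that $x_{z+w}\in G_k(\pi(z)+w)$ for all $w\in B(0,1)$. Also $\pi(z+e_i)=\pi(z)+e_i$ whenever both are defined.
\item[(P3)] In every $T_k$-patch on $B(0,5N_k)$, the origin is regular for $s_k$.
\item[(P4)] The number of occurrences of any given tile in $s_k(t)$ does not depend on $t$.
\item[(P5)] If $z_i=0$, then $s_k(t)_z$ depends only on $z$ and $t_i^-$. If two coordinates of $z$ vanish, it does not depend on $t$.
\item[(P6)] If $\emptyset\neq\Delta\subsetneq\Lambda_{N_k}$, there are at most $N_k^{C|\partial\Delta|}$ standard patches on $\Delta$.
\end{enumerate}
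\end{proposition}

The main difficulty is (P4). In \cite{DRS} each tile knows its position, so the list of tiles in $s_k(t)$ determines $t$. We will keep the positions away from the tiles that process information.

A \emph{design} of size $M$ over a finite set $V$ of \emph{values} assigns to each cell $p\in\Lambda_M$ a relation $R_p\subset V^{2d}$ between the values on its faces. A \emph{solution} on $\Delta\subset\Lambda_M$ is a choice of $y(p)\in R_p$ for $p\in\Delta$ such that adjacent cells give the same value to their common face. We first write a computation as a design, then balance the design, and then turn it into tiles.

\medskip\noindent\textbf{The computation.}
Let $\mathsf M$ be a deterministic one-tape Turing machine with input alphabet $\{0,1\}^{2d}$. An input of length $l$ is the same thing as a tile whose colours are binary strings of length $l$. Let $\Gamma$ be the set of tape symbols, with or without a state of the head attached, and let $\square$ be the blank. One step of $\mathsf M$ is given by a local rule $\psi:\Gamma^3\to\Gamma$, which leaves halted configurations unchanged.

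Let $M\geq8$ be a multiple of $4$ and let $l\leq M/4$. We define a design $\cR=\cR(\mathsf M,l,M)$ over $V=\{0,1\}\times\Gamma^2$. Each face thus carries a bit and has room for two symbols. Every bit or symbol not mentioned below is required to be $0$ or $\square$.

The \emph{input cells} are $(a,a,1,\dots,1)$, $1\leq a\leq l$. The $2d$ bits of an input cell are arbitrary. Any other cell lying on the line in direction $i$ through an input cell has equal bits on its two $i$-faces. No such line contains two input cells. Symbols are used only by the cells $p=(p_1,p_2,1,\dots,1)$ with $p_1\geq1$, as follows.
\begin{itemize}
\item An input cell writes the letter formed by its $2d$ bits on its upper $2$-face.
\item If $p_1<p_2\leq l$, the cell copies a symbol from its lower to its upper $2$-face.
\item If $l<p_2\leq l+M/4$, the cell reads a symbol $\gamma$ on its lower $2$-face and a pair $(\gamma'',\gamma')$ on its lower $1$-face. It writes $\psi(\gamma'',\gamma',\gamma)$ on its upper $2$-face and, unless $p_1=M-1$, it writes $(\gamma',\gamma)$ on its upper $1$-face.
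\item If $p_2=l+M/4+1$, the cell reads a symbol on its lower $2$-face, which must not carry a non-accepting state.
\end{itemize}
Each row of the third kind performs one step of $\mathsf M$ and shifts the tape one place to the right. The non-blank symbols stay in the columns $1,\dots,l+M/2$. The following facts are therefore immediate.
\begin{enumerate}
\item[(R1)] If $\mathsf M$ halts within $M/4$ steps on all inputs of length $l$, the solutions on $\Lambda_M$ correspond bijectively to the accepted inputs $t$ of length $l$. On the side $(i,\pm)$ of $\Lambda_M$, the bits of $l$ faces spell $t_i^\pm$ and everything else is $0$ or $\square$. These faces are in the same places on opposite sides.
\item[(R2)] In such a solution, $y(p)$ depends only on $t_i^-$ if $p_i=0$, and does not depend on $t$ if two coordinates of $p$ vanish.
\item[(R3)] If $p$ is not an input cell, an element of $R_p$ is determined by its values on the lower faces. On the lower sides of $\Lambda_M$, the relations prescribe the values of all but $dl$ faces.
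\end{enumerate}

\medskip\noindent\textbf{Balancing.}
Give the face between $p$ and $p+e_i$ the \emph{name} $(i,\,p_i\bmod2)$. The $2d$ faces of a cell have distinct names, so every $R_p$ becomes a subset of
\[
Y=V^{\{1,\dots,d\}\times\{0,1\}}.
\]
Since $M$ is even, faces on opposite sides of $\Lambda_M$ have the same name. Put $q=|Y|$ and $Q=\Z/q\Z$, and identify $V$ with a subset of $Q$. List \emph{all} functions from $Y$ to $Q$ as $\varphi_1,\dots,\varphi_F$, with $\varphi_1$ bijective, and put $K=F+2$. A function is \emph{open} for the name $\eta$ if it has the form $y\mapsto y(\eta)+c$ with $c\in Q$.

We define a design $\cS$ of size $KM$ over $Q$, whose cells we call \emph{nodes}. For $p\in\Lambda_M$ and $u\in\Lambda_K$, the relation $S_{Kp+u}$ is as follows, where the index $i+1$ is read modulo $d$.
\begin{itemize}
\item \emph{Inner nodes}: $u\in\{1,\dots,F\}^d$. A tuple $v$ is allowed if there is a \emph{witness} $y\in R_p$ such that $v_i^-=v_i^+=\varphi_{u_{i+1}}(y)$ for every $i$.
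\item \emph{End nodes}: exactly one coordinate $u_i$ lies in $\{0,F+1\}$. The node touches one side of $Kp+\Lambda_K$; let $\eta$ be the name of the corresponding face of $p$. The value on the inward $i$-face is arbitrary. The outward $i$-face has the same value if $\varphi_{u_{i+1}}$ is open for $\eta$, and the value $0$ if not. The other values are $0$.
\item At the remaining nodes all values are $0$.
\end{itemize}

\begin{lemma}\label{balance}
The solutions of $\cS$ on $Kp+\Lambda_K$ correspond bijectively to the elements $y\in R_p$. Two such solutions fit along a common side of name $\eta$ if and only if they have the same $y(\eta)$. The multiset of pairs (relation at a node, tuple of values at that node) in such a solution does not depend on $y$.
\end{lemma}

\begin{proof}
An element $y$ gives a solution in which the line of inner nodes through $u$ in direction $i$ carries $\varphi_{u_{i+1}}(y)$. Distinct elements give distinct solutions because $\varphi_1$ is injective.

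Conversely, take a solution. The value in direction $i$ is constant along each line of inner nodes in that direction. Call such a line faithful if $u_{i+1}=1$. All nodes of a faithful line have one and the same witness. Let $y$ be the witness at $(1,\dots,1)$. An inner node with $u_i=1$ lies on a faithful line in direction $i-1$, along which we can move to a node with $u_{i-1}=u_i=1$. Repeating this we reach $(1,\dots,1)$, so the node has witness $y$. Every line of inner nodes in direction $i$ contains a node with $u_i=1$, and hence carries $\varphi_{u_{i+1}}(y)$. This proves the first claim. The second follows from the definition of the end nodes.

Let $y,y'\in R_p$ and let $\tau$ be the transposition of $Y$ exchanging them. The map $\varphi\mapsto\varphi\circ\tau$ permutes the indices $1,\dots,F$. Applied to each coordinate, it gives a permutation $u\mapsto u'$ of the inner nodes. As $\tau(R_p)=R_p$, the nodes $u$ and $u'$ have the same relation. Moreover the values at $u'$ for $y$ are the values at $u$ for $y'$. This proves the last claim for the inner nodes. Finally, $\varphi(y)$ is equidistributed in $Q$ when $\varphi$ runs over all functions, and also when it runs over those open for $\eta$. It is thus equidistributed when $\varphi$ runs over the others. This proves the claim for both kinds of end nodes on each side.
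\end{proof}

\medskip\noindent\textbf{The tiles.}
Extend $\cS$ periodically to $\Z^d$. Put $J=q+3$, $K_0=JK$ and $N=K_0M$. The numbers $q,J,K$ depend only on $\mathsf M$ and $d$. We replace each node $u$ by the cube $Ju+\Lambda_J$, and give each site $z$ of this cube a \emph{label} $\lambda(z)$. Let $o=Ju+(1,\dots,1)$.
\begin{itemize}
\item The site $o$ is the \emph{hub}. Its label is $(\mathrm{hub},S_u)$.
\item The sites $o\pm e_i$ are the \emph{arms} in direction $i$. Their labels are $(\mathrm{arm},S_u,i,\pm)$.
\item The $q$ sites $o+ae_i$, $2\leq a\leq q+1$, form the \emph{wire} in direction $i$. They all have the label $(\mathrm{wire},u\bmod KM,i)$.
\item Any other site $z$ belongs to the \emph{background}. Its label is its position $z\bmod N$.
\end{itemize}
Here $S_u$ is just a subset of $Q^{2d}$; it does not record $u$. The background consists of the sites with at least two coordinates different from $1$ modulo $J$.

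The \emph{mark} of the face between $z$ and $z+e_i$ is the pair $(\lambda(z),\lambda(z+e_i))$, with two exceptions. If exactly one of the two sites is in the background, its label is replaced by $*$. If one site is in a wire and the other is not in the background, the mark is empty.

A colour is a pair (mark, value in $Q$). Let $G(z)$ be the set of tiles that have the marks of the faces of $z$ and whose values obey these rules. At a hub, the values form an element of $S_u$. At an arm in direction $i$, the two $i$-faces have equal values. At a site of a wire in direction $i$, the upper $i$-value is the lower one plus $1$. All other values are $0$.

The set $G(z)$ depends only on $\lambda(z)$, and the label can be read from the marks of any of its tiles. Let $G=G(\mathsf M,l,M)$ be the union of the sets $G(z)$, together with the hub and arm tiles given by the same rules for all other relations $S\subset Q^{2d}$.

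A wire has $q$ sites, so it delivers the value it receives and contains each of its $q$ tiles exactly once. This gives the following.

\begin{lemma}\label{cube}
The standard patches on $Ju+\Lambda_J$ correspond bijectively to the elements $v\in S_u$. On the side $(i,\pm)$ of the cube, the face in line with the hub has the value $v_i^\pm$ and the other faces have the value $0$. The multiset of background and wire tiles in the patch does not depend on $v$. The hub and arm tiles depend only on the pair $(S_u,v)$.
\end{lemma}

Although some tiles do not know their position, their neighbours put them in the right place.

\begin{lemma}\label{phase}
The tile set $G$ satisfies (P2), with $r$ depending only on $q$ and $d$.
\end{lemma}

\begin{proof}
In a patch, the marks force a hub tile to be next to an arm tile, and an arm or wire tile to be next to a background tile. So there is a background tile within distance $2$ of $z$. Translate the patch so that this tile sits at the position given by its label. Call a site $w$ \emph{correct} if its tile has the label $\lambda(w)$. Correctness spreads by three rules.

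(a) Every neighbour of a correct background site is correct, since the mark between them shows the label of the neighbour.

(b) The hub next to a correct arm is correct, for the same reason.

(c) Let $W$ be a wire in direction $i$ and let $e=\pm e_j$ with $j\neq i$. If one site of $W+e$ is correct, then all sites of $W-e$ are correct. Indeed, $W+e$ and then $W$ are correct by (a). The marks of $W$ force the $q$ tiles on $W-e$ to be background tiles whose labels are positions in $W-e$ modulo $N$. The marks between these tiles force their labels to be consecutive. There are only $q$ such positions and $N>q$, so each tile is in its place.

For $d\geq3$ the background is connected. For $d=2$ its components are squares, and neighbouring squares lie on the two sides of a wire. Every arm and wire site is adjacent to the background. So in both cases the three rules lead from any background site to any site. The deductions needed to reach all sites within distance $3$ depend only on the starting site modulo $J$. They therefore take place within a radius depending only on $q$ and $d$. This proves the existence of the phase.

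Every translate of $\{0,1\}^d$ contains a background site, and a background tile belongs to $G(w)$ for just one $w$ modulo $N$. This gives the uniqueness of $\pi(z)$. Applied inside $B(z,1)\cap B(z+e_i,1)$, it gives $\pi(z+e_i)=\pi(z)+e_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
Put $M_k=2^{b^k}$ and $l_k=3db^k$. For any machine $\mathsf M$ let
\[
G_k(\mathsf M)=G(\mathsf M,l_{k+1},M_k),\qquad T_k(\mathsf M)=G_k(\mathsf M)\sqcup E_k,\qquad N_k=K_0M_k.
\]
A colour of $T_k(\mathsf M)$ consists of at most $2d$ integers between $0$ and $N_k$, and of data of size bounded in terms of $\mathsf M$. Writing these in binary, we regard it as a string of length $l_k$. This is possible, and $l_{k+1}\leq M_k/4$, for all $k$ above a threshold computable from $\mathsf M$.

Consider the algorithm which, given $\mathsf M$ and a word $t$, accepts if and only if $t$ has length $l_k$ for some $k$ above this threshold and $t\in T_k(\mathsf M)$. For fixed $\mathsf M$ it runs in time polynomial in the length of $t$. Indeed, extra tiles are recognized directly, and the hub and arm tiles form a list that does not depend on $k$. For a background or wire tile, one reads the label and computes the marks it should have. This requires finding $R_p$ for boundedly many cells $p$, which takes a bounded number of comparisons between integers of $O(l_k)$ bits.

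By Kleene's recursion theorem (see \cite[Section 6.1]{Si}), there is a machine $\mathsf M$ that on input $t$ writes down its own description and then runs this algorithm on $(\mathsf M,t)$. It runs in polynomial time. Fix this machine and write $T_k=T_k(\mathsf M)$, $G_k=G_k(\mathsf M)$. Since $l_{k+1}=O(\log M_k)$, we can choose $k_0$ above the threshold so that, for $k\geq k_0$, we have $N_k>r$ and $\mathsf M$ halts within $M_k/4$ steps on inputs of length $l_{k+1}$. The accepted inputs of that length are the tiles of $T_{k+1}$. Also $|T_k|\leq2^{2dl_k}\leq N_k^C$.

By Lemma \ref{cube}, Lemma \ref{balance} and (R1), the standard patches on $\Lambda_{N_k}$ correspond to the solutions of $\cS$, to the solutions of $\cR$, and to the tiles of $T_{k+1}$. Each correspondence respects matching, and the marks are $N_k$-periodic. This is (P1). The last statements of the two lemmas give (P4), and (R2) gives (P5). Lemma \ref{phase} is (P2).

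For (P3), note that if a patch on $B(0,5N_k)$ contained an extra tile, it would contain only extra tiles, which the counter forbids. So it is a $G_k$-patch, and $\pi(z)=\pi(0)+z$ on $B(0,4N_k)$. By (P1), the sites of phase $0$ in $B(0,2N_k)$ are anchors with matching tiles. Any anchor whose cube contains the origin has phase $0$, because background tiles know their positions. So the origin is regular.

For (P6), cut $\Lambda_{N_k}$ into the blocks $K_0p+\Lambda_{K_0}$, and let $\Delta'$ be the set of $p$ whose block is contained in $\Delta$. Any other block meeting $\Delta$ contains a point of $\partial\Delta$, and can be filled in a bounded number of ways. On the blocks of $\Delta'$, a standard patch is given by a solution $y$ of $\cR$ on $\Delta'$. Go through $\Delta'$ in lexicographic order. By (R3), apart from $(d+1)l_{k+1}$ cells, $y(p)$ is determined by the earlier choices unless $p-e_i\in\Lambda_{M_k}\setminus\Delta'$ for some $i$. In that case one of the blocks of $p$ and $p-e_i$ contains a point of $\partial\Delta$. The number of standard patches is thus at most $C^{\,l_{k+1}+|\partial\Delta|}$. As $|\partial\Delta|\geq1$ and $l_{k+1}=O(\log N_k)$, this proves (P6).
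\end{proof}

\section{Ergodic optimization and the entropy of defects}

We may assume $\{0,1\}\subset A$. Number the tiles of $T_{k_0}$ from $1$ and put $L_{k_0}=2|T_{k_0}|+3$. If $t$ is the $j$-th tile, let $\Sigma_{k_0}(t)$ be the pattern on $\Lambda_{L_{k_0}}$ equal to $1$ at the sites $0$, $e_1$ and $(2j+1)e_1$, and to $0$ elsewhere. When such patterns are placed on a grid, two consecutive symbols $1$ in direction $1$ occur only at the grid points, so these are the only anchors. (If $A=T_{k_0}$, we may instead take $L_{k_0}=1$ and let $\Sigma_{k_0}$ be the identity. Everything below applies to this choice as well.)

Put $L_{k+1}=N_kL_k$, and obtain $\Sigma_{k+1}(t)$ by applying $\Sigma_k$ to each tile of $s_k(t)$. Then $\Sigma_k:T_k\to A^{\Lambda_{L_k}}$ is injective. Since $\log_2L_k=b^k/(b-1)+O(k)$, we have
\begin{equation}\label{growth}
L_{k+1}=L_k^{\,d+2+o(1)},\qquad\sum_{k_0\leq k\leq n}\log L_k\leq C\log L_n.
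\end{equation}
We speak of \emph{$k$-anchors} and \emph{$k$-regular} sites when referring to $\Sigma_k$. A \emph{defect} of $x\in\Omega$ is a site that is not $k_0$-regular. The set
\[
\cD=\{x\in\Omega:\text{the origin is a defect of }x\}
\]
is a finite union of cylinders.

\begin{lemma}\label{regular}
If $B(z,10L_k)$ contains no defect, then $z$ is $k$-regular.
\end{lemma}

\begin{proof}
This is clear for $k=k_0$. Assume it for $k$, and let $B(z,10L_{k+1})$ contain no defect. Then all sites of $B(z,5L_{k+1})$ are $k$-regular. By Lemma \ref{grid}, the $k$-anchors there give a $T_k$-patch on $B(0,5N_k)$, whose origin corresponds to the cube containing $z$. The cube of any $(k+1)$-anchor is a union of cubes of $k$-anchors. So if it contains $z$, it comes from an anchor for $s_k$ in this patch. Now apply (P3).
\end{proof}

\begin{proposition}\label{stability}
There is a unique $\mu\in\cM$ with $\mu(\cD)=0$. Moreover, there is $C_0$ such that
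\begin{equation}\label{linear}
|\nu(g)-\mu(g)|\leq C_0\|g\|\,\nu(\cD)\qquad\text{for all }g\in\cH,\ \nu\in\cM.
\end{equation}
\end{proposition}

\begin{proof}
By (P1), the periodic repetition of a pattern $\Sigma_k(t)$ has defects only within a bounded distance of the seams. The corresponding periodic measures accumulate, as $k\to\infty$, on some $\mu$ with $\mu(\cD)=0$. Uniqueness will follow from \eqref{linear}.

Suppose first that $g$ depends only on the coordinates in $\Lambda_{L_k}$. Consider a $T_{k+1}$-patch on $\{0,1\}^d$ with tile $t$ at the origin. By (P5), the restriction of its image under $s_k$ to $\{0,\dots,N_k\}^d$ depends only on $t$. So if $x$ shows the image of this patch under $\Sigma_{k+1}$, then
\[
\sum_{z\in\Lambda_{L_{k+1}}}g(\sigma^zx)=\gamma(t)
\]
for a function $\gamma$ on $T_{k+1}$. We set $\gamma(t)=0$ if $t$ is not at the origin of any such patch. Let $L=L_{k+2}$. By (P4), the number
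\[
\bar g=L^{-d}\sum_{u\in\Lambda_{N_{k+1}}}\gamma\big(s_{k+1}(t)_u\big)
\]
does not depend on $t\in T_{k+2}$. Clearly $|\bar g|\leq\|g\|_\infty$.

Call a $(k+2)$-anchor $w$ \emph{good} if $B(w,12L)$ contains no defect. Then all sites of $B(w,2L)$ are both $(k+1)$-regular and $(k+2)$-regular. Hence the cubes of good anchors are disjoint and, by Lemma \ref{grid}, the sum of $g(\sigma^zx)-\bar g$ over each of them is zero. Let $W$ be the event that the origin lies in the cube of a good anchor. By the invariance of $\nu$,
\[
\int_W(g-\bar g)\,d\nu=\int_{\{0\text{ is a good anchor}\}}\ \sum_{z\in\Lambda_L}(g\circ\sigma^z-\bar g)\,d\nu=0.
\]
Outside $W$ there is a defect in $B(0,13L)$, by Lemma \ref{regular}. Therefore
\[
|\nu(g)-\bar g|\leq2(27L_{k+2})^d\|g\|_\infty\,\nu(\cD).
\]
Taking $\nu=\mu$ shows that $\bar g=\mu(g)$.

If $g$ depends on a cube of side $n$, translate it and take the least $k$ with $L_k\geq n$. By \eqref{growth} there is $\kappa=\kappa(d)$ such that
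\begin{equation}\label{local}
|\nu(g)-\mu(g)|\leq Cn^\kappa\|g\|_\infty\,\nu(\cD).
\end{equation}
For general $g\in\cH$, let $g_n(x)$ be the value of $g$ after all coordinates of $x$ outside $B(0,n)$ are replaced by a fixed symbol. Then $g=g_0+\sum_{n\geq0}(g_{n+1}-g_n)$ and $\|g_{n+1}-g_n\|_\infty\leq\Var_ng\leq\theta^n\|g\|$. Summing \eqref{local} gives \eqref{linear}.
\end{proof}

Let $\cU$ be the set of $f\in\cH$ for which there is $c_f>0$ with
\begin{equation}\label{cone}
\mu(f)-\nu(f)\geq c_f\,\nu(\cD)\qquad\text{for all }\nu\in\cM.
\end{equation}

\begin{corollary}\label{open}
The set $\cU$ is open and contains the finite-range potential $-\mathbf 1_\cD$. Every $f\in\cU$ has $\mu$ as its unique maximizing measure, and
\begin{equation}\label{comparable}
c_f\,\mu_\beta(\cD)\leq\cE_\beta\leq C_0\|f\|\,\mu_\beta(\cD).
\end{equation}
When $A=T_{k_0}$ and $L_{k_0}=1$, the set $\cU$ contains a nearest-neighbour pair interaction.
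\end{corollary}

\begin{proof}
If $f\in\cU$ and $C_0\|g\|<c_f$, then $f+g\in\cU$ by \eqref{linear}. A maximizing measure of $f$ gives no mass to $\cD$ by \eqref{cone}, so it is $\mu$. The bounds \eqref{comparable} are \eqref{cone} and \eqref{linear}. For the last claim, let $-f(x)$ be the number of $i$ such that $x_0$ and $x_{e_i}$ do not match in direction $i$. Then $\mu(f)=0$ and $\nu(\cD)\leq-2\nu(f)$.
\end{proof}

By \eqref{cone} and \eqref{linear}, the size of $\Psi$ is governed by how much entropy a given density of defects can carry. At the exceptional levels, few defects carry a large entropy.

\begin{lemma}\label{lower}
For each $k\in\cK$ with $k\geq k_0$ there is $\nu_k\in\cM$ such that
\[
h(\nu_k)\geq L_k^{-d}\log2\qquad\text{and}\qquad\nu_k(\cD)\leq C/L_{k+1}.
\]
\end{lemma}

\begin{proof}
Let $(\omega_u)_{u\in\Z^d}$ be independent fair bits. Place the extra tile $e(u_1\bmod N_k,\omega_u,\omega_{u+e_2})$ at each $u$, apply $\Sigma_k$, and shift by a uniformly chosen element of $\Lambda_{L_{k+1}}$. The resulting law $\nu_k$ is invariant. Given the shift, each cube of side $L_k$ of the grid determines its own bit $\omega_u$, which gives the bound on the entropy. The tiles match except where the counter is reset. By (P1), the defects therefore lie within a bounded distance of a family of parallel hyperplanes spaced $L_{k+1}$ apart.
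\end{proof}

In contrast, along a run of ordinary levels each defect carries an entropy that is only logarithmic in the largest scale. Let $H(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$.

\begin{proposition}\label{upper}
There is $C_1$ with the following property. Let $k_0\leq j<n$ and suppose that none of the levels $j,\dots,n-1$ is exceptional. Then every $\nu\in\cM$, with $\varepsilon=\nu(\cD)$, satisfies
\[
h(\nu)\leq H(\varepsilon)+C_1\big(L_j^d+\log L_n\big)\varepsilon+C_1\frac{\log L_n}{L_n^d}.
\]
\end{proposition}

\begin{proof}
Take a large box $\Lambda_\ell$. For $x\in\Omega$, let $Z(x)$ consist of the defects in $\Lambda_\ell$ and of the sites at distance exactly $1$ from $\Lambda_\ell$. Fix a set $Z$. We count the restrictions to $\Lambda_\ell$ of the configurations with $Z(x)=Z$. Put $\rho=r+12$ and
\[
U_k=\{z\in\Lambda_\ell:\dist(z,Z)>\rho L_k\}.
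\]
Let $O_k$ be the set of $k$-anchors in $U_k$, and let $\xi_k$ be this set together with the tiles of its elements. By Lemma \ref{regular}, all sites within distance $(r+2)L_k$ of $U_k$ are $k$-regular. In particular, the cubes of the anchors in $O_k$ are disjoint, so any translate of $\Lambda_{L_k}$ contains at most one point of $O_k$.

It follows that $\xi_n$ takes at most $(1+L_n^d|T_n|)^{(\ell/L_n+1)^d}$ values. At the other end, $\xi_j$ determines $x$ at all sites of $\Lambda_\ell$ farther than $(\rho+1)L_j$ from $Z$, which leaves at most $CL_j^d|Z|$ sites. Between the two, we claim that for $j\leq k<n$,
\begin{equation}\label{step}
\text{given }\xi_{k+1},\text{ there are at most }L_{k+1}^{C|Z|}\text{ possibilities for }\xi_k.
\end{equation}

Since $k$ is not exceptional, $T_k=G_k$. By Lemma \ref{grid} and (P2), each $w\in O_k$ has a phase $\pi(w)$, which we represent in $\Lambda_{N_k}$. If $w\in O_k$ and $w\pm L_ke_i\in U_k$, then $w\pm L_ke_i\in O_k$ and its phase is $\pi(w)\pm e_i$ modulo $N_k$.

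\emph{Positions and phases.} Call $w\in O_k$ \emph{exposed} if $\dist(w,Z)\leq(\rho+1)L_k$. If $w$ is not exposed, all the points $w\pm L_ke_i$ belong to $O_k$. The exposed points lie in a fixed union of $C|Z|$ translates of $\Lambda_{L_k}$. So there are at most $C|Z|$ of them, and at most $(1+L_k^dN_k^d)^{C|Z|}$ choices for their positions and phases. From any point of $O_k$, repeated steps $L_ke_1$ lead to an exposed point without leaving $O_k$. Hence $O_k$ is exactly the set reached from the exposed points by steps $\pm L_ke_i$ inside $U_k$. These choices therefore determine $O_k$ and $\pi$.

\emph{Tiles.} Group the points of $O_k$ according to the value of $a=w-L_k\pi(w)$. Each group has the form $a+L_k\Delta_a$ with $\emptyset\neq\Delta_a\subset\Lambda_{N_k}$, and its tiles form a standard patch on $\Delta_a$. A point of $\partial\Delta_a$ corresponds to an exposed anchor, so $\sum_a|\partial\Delta_a|\leq C|Z|$. By (P6), the groups with $\Delta_a\neq\Lambda_{N_k}$ can together be filled in at most $N_k^{C|Z|}$ ways.

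If $\Delta_a=\Lambda_{N_k}$, then $a$ is a $(k+1)$-anchor by (P1). When $a\in U_{k+1}$, the tiles of the group are known from $\xi_{k+1}$. The other such $a$ lie within $\rho L_{k+1}$ of $Z$. Their cubes $a+\Lambda_{L_{k+1}}$ are disjoint, being unions of the cubes of different points of $O_k$. So there are at most $C|Z|$ of them, each with at most $|T_{k+1}|\leq N_k^C$ fillings. This proves \eqref{step}.

Multiplying these bounds and using \eqref{growth}, the logarithm of the number of restrictions with a given $Z$ is at most
\[
C\big(L_j^d+\log L_n\big)|Z|+C(\ell/L_n+1)^d\log L_n.
\]
Under $\nu$, the random set $Z(x)$ has entropy at most $\ell^dH(\varepsilon)$ and expected size $\varepsilon\ell^d+O(\ell^{d-1})$. The entropy of $x|_{\Lambda_\ell}$ is at most that of $Z(x)$ plus the expectation of the last display. Divide by $\ell^d$ and let $\ell\to\infty$.
\end{proof}

\section{Failure of the Large Deviation Principle}

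Fix $f\in\cU$ and equilibrium measures $\mu_\beta$. Constants may now depend on $f$. We index the two sequences of Theorem \ref{main} by the exceptional levels $k\geq k_0$:
\[
\beta'_k=L_k,\qquad\beta''_k=L_{k+1}^{d+1}.
\]

\begin{proposition}\label{pressure}
For all large $k\in\cK$,
\[
\Psi(\beta'_k)\geq\tfrac12(\beta'_k)^{-d}\qquad\text{and}\qquad\Psi(\beta''_k)\leq\Psi(\beta''_k/2)\leq e^{-c\beta''_k}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lower} and \eqref{linear},
\[
\Psi(\beta'_k)\geq L_k^{-d}\log2-CL_k/L_{k+1}.
\]
The last term is $L_k^{-d-1+o(1)}$ by \eqref{growth}. This gives the first inequality.

Now put $\beta=\beta''_k/2$ and $j=k+1$, and let $n$ be the largest integer with $C_1\log L_n\leq c_f\beta/4$. For large $k$ we have $n>j$ and $C_1L_j^d\leq c_f\beta/4$. Also $n=O(\log\beta)=O(b^k)$, so $n$ is smaller than the next exceptional level $2^{2^k}$. By Proposition \ref{upper} and \eqref{cone},
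\[
\Psi(\beta)\leq\max_{0\leq\varepsilon\leq1}\Big\{H(\varepsilon)-\frac{c_f\beta}2\varepsilon\Big\}+C_1\frac{\log L_n}{L_n^d}
=\log\big(1+e^{-c_f\beta/2}\big)+C_1\frac{\log L_n}{L_n^d}.
\]
The maximality of $n$ and \eqref{growth} give $\log L_n\geq c\beta$. So both terms are exponentially small in $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{open} gives item 1 and the statements about $\cU$.

For item 2, apply \eqref{tangent} with $\beta=\beta''_k$ and $\alpha=\beta''_k/2$. As $\Psi\geq0$,
\[
\tfrac12\beta''_k\,\cE_{\beta''_k}\leq\Psi(\beta''_k/2)\leq e^{-c\beta''_k}.
\]
Applying it with $\beta=\beta'_k$ and $\alpha=\beta''_k$, and using \eqref{growth}, we get for large $k\in\cK$
\[
\cE_{\beta'_k}\geq\frac{\Psi(\beta'_k)-\Psi(\beta''_k)}{\beta''_k}\geq\frac1{4L_k^dL_{k+1}^{d+1}}\geq(\beta'_k)^{-C}.
\]
By \eqref{comparable} these are the two bounds of item 2. They show that $\frac1\beta\log\mu_\beta(\cD)$ has no limit. Since $\cD$ is a finite union of cylinders, there is no LDP.

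For item 3, we first find a cylinder $\cC^*$ with
\begin{equation}\label{rare}
\mu_\beta(\cC^*)\leq e^{-c\beta}\qquad\text{for all }\beta>0.
\end{equation}
If $\Theta$ vanished identically, every $\mu_\beta$ would be the uniform Bernoulli measure, which contradicts item 2. So $\Theta(x,y)>0$ for some $x\sim y$. By \eqref{ratio} we can take $\cC^*=[x]_n$ with $n$ large.

Suppose that an LDP holds with speed $a(\beta)\to\infty$ and deviation function $I$, and that $0<\inf_\cC I<\infty$ for some cylinder $\cC$. Then $\mu_\beta(\cC)\to0$, so $\mu(\cC)=0$ and, by \eqref{linear}, $\mu_\beta(\cC)\leq C\mu_\beta(\cD)$. As $\inf_\cC I<\infty$, item 2 gives $a(\beta''_k)\geq c\beta''_k$ for large $k$. Evaluating the limit for $\cC^*$ along $\beta''_k$ and using \eqref{finiteenergy}, we find $\inf_{\cC^*}I<\infty$. By \eqref{rare}, this forces $a(\beta)\geq c\beta$ for \emph{all} large $\beta$. Evaluating the limit for $\cD$ along $\beta'_k$ now gives $\inf_\cD I=0$. Evaluating it along $\beta''_k$ then gives $\beta''_k/a(\beta''_k)\to0$. By \eqref{finiteenergy} we conclude that $\inf_\cC I=0$, a contradiction.

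Thus $\inf_\cC I\in\{0,\infty\}$ for every cylinder. By lower semi-continuity, $I(x)=\sup_n\inf_{[x]_n}I$ belongs to $\{0,\infty\}$ for every $x$.
\end{proof}

\section{Beyond uniqueness and concluding remarks}

We return to dimension one. For a Lipschitz potential on a mixing Markov shift over a finite alphabet, the Ruelle operator $\mathcal L_\beta g(x)=\sum_{\sigma y=x}e^{\beta f(y)}g(y)$ has a positive continuous eigenfunction $h_\beta$ and an eigenmeasure $\nu_\beta$ for the eigenvalue $e^{P(\beta f)}$. Up to normalization, $h_\beta=\lim_ne^{-nP(\beta f)}\mathcal L_\beta^n1$, and $\mu_\beta=h_\beta\nu_\beta$ is the unique equilibrium measure \cite{Bo}. The bound \eqref{finiteenergy} holds for every non-empty cylinder \cite[Sections 3 and 4]{BMP}.

\begin{proof}[Proof of Theorem \ref{onedim}]
Take the symbols $\ta_0,\ta_1,\tb_0,\tb_1$, with the only restriction that $\ta_j$ is followed by $\ta_j$ or $\tb_j$. Let $\epsilon_n=1$ if $n\equiv0,3\pmod4$, and $\epsilon_n=-1$ otherwise. Put $\delta_j(n)=2^{-n^2}$ if $\epsilon_n=(-1)^j$, and $\delta_j(n)=0$ otherwise. Define $f=0$ on $[\ta_0]\cup[\ta_1]$ and
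\[
f=-1-2|i-j|-\delta_j(n)\quad\text{on }[\tb_i\ta_j^n\tb_j],\quad n\geq0,
\]
and extend $f$ by continuity to the points $\tb_i\ta_j^\infty$. This potential is Lipschitz. Its ergodic maximizing measures are the Dirac masses at $\ta_0^\infty$ and $\ta_1^\infty$. They do not have full support, so they are not equilibrium measures, and $P:=P(\beta f)>0$. Put $\eta=e^{-2\beta}$ and
\[
W_j=\sum_{n\geq0}e^{-(n+1)P-\beta(1+\delta_j(n))}.
\]

Each function $\mathcal L_\beta^n1$ is constant on $[\tb_j]$, so $h_\beta$ has a constant value $h_j$ there. For $x\in[\tb_j]$,
\[
e^Ph_\beta(\ta_j^nx)=h_\beta(\ta_j^{n+1}x)+e^{-\beta(1+\delta_j(n))}(h_j+\eta h_{1-j}).
\]
Multiply by $e^{-(n+1)P}$ and sum over $n$. For $p_j=\nu_\beta([\tb_j])$, split $[\tb_j]$ into the cylinders $[\tb_j\ta_i^n\tb_i]$; the two remaining points have measure zero because $P>0$. We obtain
\begin{equation}\label{wells}
(1-W_j)h_j=\eta W_jh_{1-j},\qquad(1-W_j)p_j=\eta W_{1-j}p_{1-j}.
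\end{equation}
In particular $W_0,W_1<1$. For an index $j$ with $h_j\geq h_{1-j}$ we get $\frac12\leq W_j\leq e^{-\beta}/(e^P-1)$, so $P\leq2e^{-\beta}$. Therefore, at $\beta=2^{l^2+l}$ and as $l\to\infty$,
\[
e^\beta(W_1-W_0)=\sum_{n\geq0}\epsilon_n\big(1-e^{-\beta2^{-n^2}}\big)e^{-(n+1)P}=\epsilon_0+\dots+\epsilon_l+o(1).
\]
The sum $\epsilon_0+\dots+\epsilon_l$ equals $(-1)^j$ when $l\equiv2j\pmod4$. For large such $l$ we thus have $1-W_j\geq W_{1-j}-W_j\geq e^{-\beta}/2$, and \eqref{wells} gives
\[
\frac{h_j}{h_{1-j}}\leq2e^{-\beta},\qquad\frac{\mu_\beta([\tb_j])}{\mu_\beta([\tb_{1-j}])}=\frac{h_jp_j}{h_{1-j}p_{1-j}}\leq4e^{-2\beta}.
\]
This happens infinitely often for each $j$. So neither $\frac1\beta\log(h_0/h_1)$ nor $\frac1\beta\log(\mu_\beta([\tb_0])/\mu_\beta([\tb_1]))$ converges. The two quantities $\frac1\beta\log\mu_\beta([\tb_j])$ are bounded by \eqref{finiteenergy}, so they cannot both converge.
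\end{proof}

In any dimension, the scheme of \cite{BMP} still gives an LDP when every configuration of finite energy can be repaired by a finite change. Put $I_0(x)=\sup_{y\sim x}\Theta(x,y)$.

\begin{proposition}\label{positive}
Let $f\in\cH$ have a unique maximizing measure $\mu$. Suppose that for every $x$ with $I_0(x)<\infty$ there is $y\in\operatorname{supp}\mu$ with $y\sim x$. Then $(\mu_\beta)_\beta$ satisfies a Large Deviation Principle with deviation function $I_0$.
\end{proposition}

\begin{proof}
Every sequence $\beta\to\infty$ has a subsequence along which $-\frac1\beta\log\mu_\beta(\cC)$ tends to a limit $\mathcal I(\cC)$ for all cylinders. Put $I(x)=\sup_n\mathcal I([x]_n)$. In any finite partition of a cylinder into cylinders, one of the parts has the same value of $\mathcal I$, and so $\mathcal I(\cC)=\min_\cC I$. It is enough to show that $I=I_0$. By \eqref{ratio}, $I(x)=I(y)+\Theta(x,y)$ for $x\sim y$, whence $I\geq I_0$. Since $\mu_\beta\to\mu$, the function $I$ vanishes on $\operatorname{supp}\mu$. If $I_0(x)<\infty$ and $y$ is as in the hypothesis, then $I(x)=\Theta(x,y)\leq I_0(x)$.
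\end{proof}

The hypothesis holds for all $f$ close to the indicator function of $\{x_0=0\}$, since for these potentials replacing a non-zero symbol by $0$ gains at least $1/2$. So for $d\geq2$ both the validity and the failure of the LDP occur on open sets.

H\"older continuity entered the proof of Theorem \ref{main} only through the Gibbs property and the summation of \eqref{local}. The theorem therefore also holds in the larger space with norm $\|f\|_\infty+\sum_n(n+1)^\kappa\Var_nf$, for $\kappa$ large enough, which allows interactions with polynomial decay. We do not know whether the LDP can fail for a finite-range potential whose unique maximizing measure is periodic.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BLL} A. Baraviera, R. Leplaideur and A. O. Lopes, \emph{Ergodic optimization, zero temperature limits and the max-plus algebra}, IMPA (2013), arXiv:1305.2396.

\bibitem{BLT} A. Baraviera, A. O. Lopes and P. Thieullen, A large deviation principle for the equilibrium states of H\"older potentials: the zero temperature case, \emph{Stochastics and Dynamics} \textbf{6} (2006), 77--96.

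\bibitem{BBDT} S. Barbieri, R. Bissacot, G. Dalle Vedove and P. Thieullen, Zero-temperature chaos in bidimensional models with finite-range potentials, \emph{Advances in Mathematics} (2024).

\bibitem{BMP} R. Bissacot, J. K. Mengue and E. P\'erez, A Large Deviation Principle for Gibbs states on countable Markov shifts at zero temperature, arXiv:1612.05831.

\bibitem{Bo} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, 2nd edition, Springer (2008).

\bibitem{CH} J.-R. Chazottes and M. Hochman, On the zero-temperature limit of Gibbs states, \emph{Communications in Mathematical Physics} \textbf{297} (2010), 265--281.

\bibitem{CS} J.-R. Chazottes and M. Shinoda, On the absence of zero-temperature limit of equilibrium states for finite-range interactions on the lattice $\Z^2$, arXiv:2010.08998.

\bibitem{CRL} D. Coronel and J. Rivera-Letelier, Sensitive dependence of Gibbs measures at low temperatures, \emph{Journal of Statistical Physics} \textbf{160} (2015), 1658--1683.

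\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, \emph{Journal of Computer and System Sciences} \textbf{78} (2012), 731--764.

\bibitem{GQS} J. S. Gonschorowski, A. Quas and J. Siefken, Support stability of maximizing measures for shifts of finite type, \emph{Ergodic Theory and Dynamical Systems} \textbf{41} (2021).

\bibitem{JKST} S. Jansen, W. K\"onig, B. Schmidt and F. Theil, Surface energy and boundary layers for a chain of atoms at low temperature, arXiv:1904.06169.

\bibitem{Je} O. Jenkinson, Ergodic optimization, \emph{Discrete and Continuous Dynamical Systems} \textbf{15} (2006), 197--224.

\bibitem{JLS} Y. Jiang, Z. Li and Y. Sun, Typical periodic optimization and freezing phase transition: Dini potentials and beyond, arXiv:2610.31327.

\bibitem{Ke} G. Keller, \emph{Equilibrium States in Ergodic Theory}, Cambridge University Press (1998).

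\bibitem{LM} R. Leplaideur and J. K. Mengue, On the selection of subaction and measure for perturbed potentials, arXiv:2404.02182.

\bibitem{LS} Z. Li and Y. Sun, Tropical thermodynamic formalism, arXiv:2408.10169.

\bibitem{Me} J. K. Mengue, Large deviations for equilibrium measures and selection of subaction, arXiv:1608.05881.

\bibitem{Mi97} J. Mi\k{e}kisz, Stable quasicrystalline ground states, \emph{Journal of Statistical Physics} \textbf{88} (1997), 691--711.

\bibitem{Mi26} J. Mi\k{e}kisz, Fluctuations of local patterns in non-periodic uniquely ergodic systems, arXiv:2611.16685.

\bibitem{Ru} D. Ruelle, \emph{Thermodynamic Formalism}, 2nd edition, Cambridge University Press (2004).

\bibitem{Si} M. Sipser, \emph{Introduction to the Theory of Computation}, 3rd edition, Cengage (2013).

\bibitem{Va} V. Vargas, A large deviations principle at zero temperature for stationary Markov equilibrium states on countable Markov shifts, arXiv:2311.04619.

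\end{thebibliography}
}
\end{document}
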